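\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mst}{\overline{\mathcal{M}}}
\newcommand{\Mc}{\overline{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Families of stable curves over Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex Fano manifold has dimension at most two if
it admits a finite morphism to the moduli stack of stable pointed
curves whose image meets the locus of smooth curves. This bound is
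attained. It holds in every genus and requires no assumption on the
singularities of the discriminant. As a consequence, every family
of stable curves over a Fano manifold of Picard number one, other
than the projective line, is constant.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about the moduli stack $\Mst_{g,n}$ of stable
pointed curves is which projective varieties map to it
nontrivially. For families of smooth curves there are strong
restrictions. Over a fixed curve there are only finitely many
nonisotrivial families of a given genus $g\ge2$, by the theorems of
Parshin and Arakelov \cite{P,A}. Diaz \cite{D} proved that a
complete subvariety of $M_g$ has dimension at most $g-2$. By the
work of Viehweg--Zuo and Campana--P\u{a}un \cite{VZ,CP}, the base of
a smooth family of maximal variation is of log general type. When
nodal fibers are allowed, results of this kind say that the
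discriminant must be large, as in Beauville's lower bound for the
number of singular fibers over $\PP^1$ \cite{B}. They do not
exclude any particular base. In fact, $\PP^1$ carries many
nonconstant families of stable curves, and linear systems of plane
curves give rational maps from projective spaces to $\Mst_g$ with
images of arbitrarily large dimension. We refer to \cite{V} for a
survey of rational parametrizations.

In this paper we consider the question for morphisms
\begin{equation}\label{morphism}
X\longrightarrow\Mst_{g,n},
\end{equation}
where $X$ is a Fano manifold, and we settle it when $X$ has Picard
number one. We show that \textit{if $X$ has Picard number one and
$\dim X\ge2$, then every morphism \eqref{morphism} is constant}
(Corollary \ref{main cor}). This covers all smooth Fano complete
intersections of dimension at least three and all prime Fano
threefolds, including those of index one. The statement is derived
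from a bound valid for any Picard number: \textit{if the morphism
\eqref{morphism} is finite and its image meets $\mathcal{M}_{g,n}$,
then $\dim X\le2$} (Theorem \ref{main thm}). The quintic del Pezzo
surface $\Mc_{0,5}$ shows that equality is possible.

We start from the fact that the boundary divisors of $\Mst_{g,n}$
have anti-nef normal bundles. Keel and McKernan \cite{KM} used this
property to study the cone of curves of $\Mc_{0,n}$; see also
\cite{GKM}. We combine it with an analysis of sections of ruled
surfaces, a device familiar from Mori's bend-and-break and from the
work of Chang and Ran on complete families of space curves
\cite{CR}. This is enough when every rational curve on $X$ has
anticanonical degree at least two. In general, however, the
rational curves covering $X$ break, and we have to work on the
discriminant instead. We prove that each of its components is
covered by curves of anticanonical degree one, and deduce that the
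family over it is glued from pieces with at most one modulus each.
If $\dim X\ge3$, this product structure is incompatible with the
orders of vanishing of the smoothing parameters of the nodes.

An appendix contains examples which show that the bound is sharp,
and that the results fail for weak Fano manifolds, for morphisms
into the boundary, and for the coarse moduli space.

\medskip
{\bf Notation.} We work over $\mathbb{C}$. Varieties are reduced and
irreducible. A Fano manifold is a smooth projective variety $X$
with $-K_X$ ample. A \textit{family} over a variety $Y$ is a stable
$n$-pointed curve $\CC\to Y$ of genus $g$, where $2g-2+n>0$, or
equivalently a morphism $Y\to\Mst_{g,n}$. The induced morphism to
the coarse moduli space is denoted by $\mu:Y\to\Mc_{g,n}$. The
\textit{variation} of the family is $\dim\mu(Y)$. The family is
\textit{constant}, respectively \textit{finite}, if $\mu$ is so,
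and it is \textit{generically smooth} if $\mu(Y)$ meets $M_{g,n}$.
Line bundles are written additively, and pullbacks are often
omitted from the notation. A $\PP^1$-bundle is a smooth projective
morphism with fibers isomorphic to $\PP^1$.

\section{Definition of pieces and branches}

In this section we introduce the two objects with which we will
work: the pieces of a family, and the branches of its discriminant.

The following two facts about moduli of curves will be used.

\begin{itemize}
\item[(A)] The class $\kappa_1$ is ample on $\Mc_{g,n}$ \cite{C}.
Thus $(\omega_{\CC/T}+\sigma_1+\dots+\sigma_n)^2>0$ for a
nonconstant family $\CC\to T$ over a smooth projective curve, with
marked sections $\sigma_1,\dots,\sigma_n$.
\item[(B)] Let $B$ be a smooth quasi-projective curve. Only
finitely many nonconstant morphisms $B\to M_{g,n}$ arise from
families of smooth curves over $B$ \cite{A,IS}. There are none if
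$B$ is $\PP^1$ with at most two points removed, because
Teichm\"uller space is a bounded domain.
\end{itemize}

Consider a family over a normal variety $Y$, and let $\Gamma$ be
the dual graph of its general fiber. There is a finite gluing
morphism
$$
\Mst_\Gamma:=\prod_{v}\Mst_{g_v,n_v}\longrightarrow\Mst_{g,n},
$$
where $v$ runs over the vertices of $\Gamma$. The quotient stack
$[\Mst_\Gamma/\Aut\Gamma]$ is the normalization of the image, and
it maps isomorphically over the locus of curves with dual graph
$\Gamma$ \cite[Ch.~XII, \S10]{ACG}. Since $Y$ is normal, the
morphism $Y\to\Mst_{g,n}$ lifts to this quotient. Hence there is a
connected finite \'etale cover $Z\to Y$ over which it lifts to
$\Mst_\Gamma$.

\begin{definition}
We call $Z$ a \textit{splitting cover} of $Y$. The generically
smooth families $Z\to\Mst_{g_v,n_v}$ are the \textit{pieces} of the
given family. We identify a piece with its vertex $v$ and denote
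its moduli map by $\mu_v$. An edge $e$ of $\Gamma$ \textit{lies on}
$v$ if it is incident to $v$.
\end{definition}

As the gluing morphism is finite, the family is constant on a
subvariety of $Z$ if and only if all its pieces are.

Let $\psi_i$ be the cotangent line bundle at the $i$-th marked
point. The next lemma is well known.

\begin{lemma}\label{psi}
For any family over a smooth projective curve $T$ we have
$\deg\psi_i\ge0$. The inequality is strict if the family is
generically smooth and nonconstant.
\end{lemma}

\begin{proof}
Suppose that the family is generically smooth and nonconstant. The
line bundle $L=\omega_{\CC/T}+\sum\sigma_j$ on the irreducible
surface $\CC$ satisfies $L^2>0$ by (A), and $L\cdot\sigma_i=0$ by
adjunction. The Hodge index theorem gives
$\deg\psi_i=-\sigma_i^2>0$. For a constant family the degree is
zero. The general case follows by passing to the piece which
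carries the $i$-th marked point.
\end{proof}

Now let $X$ be a smooth projective variety with a generically
smooth family $\CC\to X$. The scheme $\Sigma\subset\CC$ of nodes of
the fibers is finite and unramified over $X$. Near a node $e$ of a
fiber $\CC_x$, the family has an analytic equation $\xi\eta=t_e$.
Here the \textit{smoothing parameter} $t_e$ is a nonzero germ of a
function on $(X,x)$, and the germ of $\Sigma$ at $e$ is the divisor
$\{t_e=0\}$. Thus the image of $\Sigma$ in $X$, the
\textit{discriminant}, has pure codimension one. The conormal
bundle of $\Sigma\to X$, locally generated by $t_e$, is the tensor
product of the cotangent lines to the two branches of the fiber at
the node \cite[Ch.~XIII, \S3]{ACG}.

Let $\Delta$ be an irreducible component of the discriminant, and
let $k$ be the number of nodes of the fiber over a general point of
$\Delta$. The ordered $k$-tuples of distinct nodes form an open and
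closed subscheme of the $k$-fold fiber product of $\Sigma$ over
$X$.

\begin{definition}
A \textit{branch} over $\Delta$ is an irreducible component $D$ of
this subscheme which maps onto $\Delta$, taken with its reduced
structure.
\end{definition}

The morphism $D\to X$ is finite and unramified. It identifies the
germ of $D$ at any point with a reduced hypersurface germ $\{f=0\}$
in $X$. Hence $D$ is a projective variety with local complete
intersection singularities, it has a normal line bundle $N_D$, and
\begin{equation}\label{adjunction}
K_D=K_X+N_D.
\end{equation}
Over $D$ there are $k$ distinguished nodes. By the choice of $k$,
\begin{itemize}
\item[$(*)$] the smoothing parameter of a node which is not
distinguished is coprime to $f$.
\end{itemize}

For each $\Delta$ we fix a branch $D$ and a splitting cover $Z$ of
the normalization $D^\nu$. We refer to the pieces of the family
over $Z$ as the \textit{pieces over $\Delta$}. The edges of the
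dual graph are the distinguished nodes. For such a node $e$ we
write locally
\begin{equation}\label{local}
t_e=f^{a_e}r_e,\qquad r_e\text{ coprime to }f.
\end{equation}
Indeed, $t_e$ has the same order $a_e\ge1$ along all local
components of $D$, since the smooth locus of $D$ is connected. The
functions $r_e$ define an effective Cartier divisor $R_e$ on $D$.
Let $\Psi_e$ be the line bundle on $Z$ which is the sum of the two
$\psi$-bundles at the marked points glued to form $e$.

\begin{proposition}\label{normal}
The line bundle $\Psi_e$ is nef, and on $Z$ we have
\begin{equation}\label{normal formula}
-a_eN_D=\Psi_e+R_e.
\end{equation}
\end{proposition}

\begin{proof}
The first statement follows from Lemma \ref{psi}. The node $e$
defines a morphism $D\to\Sigma$. By \eqref{local}, the conormal
bundle of $\Sigma$ pulls back to $-a_eN_D-R_e$ under this morphism.
Its pullback to $Z$ is also equal to $\Psi_e$.
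\end{proof}

\begin{example}
For the universal family over $X=\Mc_{0,5}$, the branches are the
ten $(-1)$-curves. Over each of them there is one node and there
are two pieces, a constant three-pointed one and the universal
four-pointed one. Here $a_e=1$, $R_e=0$ and $\deg\Psi_e=1$.
\end{example}

\section{Families over ruled surfaces}

In this section we describe the families over a ruled surface which
vary along the ruling, and draw some consequences for families of
rational curves.

\begin{proposition}\label{ruled}
Let $S\to T$ be a $\PP^1$-bundle over a smooth projective curve.
Suppose that $S$ carries a generically smooth family which is
nonconstant on a general fiber of $S\to T$. Then the family has
variation one, and $S\to T$ has no section of negative
self-intersection.
\end{proposition}

\begin{proof}
Both conclusions can be checked after a finite base change. We may
therefore assume that the components of the discriminant which
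dominate $T$ are sections $\Delta_1,\dots,\Delta_s$. By (B) we have
$s\ge3$.

A branch $D$ over the smooth curve $\Delta_i$ is \'etale over it,
and $N_D$ is the pullback of the normal bundle of $\Delta_i$. Thus
Proposition \ref{normal} gives $\Delta_i^2\le0$. For $i\ne j$ the
class $\Delta_i-\Delta_j$ is numerically a multiple of a fiber, so
its square is zero. Consequently
$$
0\le2\,\Delta_i\cdot\Delta_j=\Delta_i^2+\Delta_j^2\le0,
$$
and the sections are pairwise disjoint. Three of them determine an
isomorphism $S\simeq\PP^1\times T$ under which they become
constant. The remaining ones give nonsurjective morphisms
$T\to\PP^1$, so they are constant too. In particular, $S$ has no
section of negative self-intersection.

We have found dense open subsets $B\subset\PP^1$ and
$T^\circ\subset T$ such that the family is smooth over
$B\times T^\circ$. By (B), only finitely many maps $\mu(\cdot,t)$
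occur for general $t\in T^\circ$. Hence $\mu$ does not depend on
$t$, and the variation is one.
\end{proof}

\begin{corollary}\label{bundle}
Let $U\to T$ be a $\PP^1$-bundle over a projective variety. A
generically smooth family over $U$ which is nonconstant on a
general fiber has variation one.
\end{corollary}

\begin{proof}
Otherwise two general fibers have different images in $\Mc_{g,n}$.
Join the corresponding points of $T$ by an irreducible curve and
pull $U$ back to its normalization. The resulting family has
variation two, contrary to Proposition \ref{ruled}.
\end{proof}

We use the standard parameter spaces of rational curves on a
projective variety $Z$ \cite[II.2]{K}. Let $T$ be the normalization
of an irreducible closed subvariety of the Chow variety of $Z$, all
of whose points correspond to reduced irreducible rational curves.
The normalized universal cycle is then a $\PP^1$-bundle $U\to T$
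with an evaluation morphism $h:U\to Z$. We call $(U\to T,h)$ an
\textit{unsplit system} of rational curves.

\begin{corollary}\label{point}
Let $Z$ be a projective variety with an arbitrary family, and let
$(U\to T,h)$ be an unsplit system of rational curves on which the
family is nonconstant. Then $h$ is finite. In particular, only
finitely many curves of the system pass through any given point.
\end{corollary}

\begin{proof}
Suppose that $h$ contracts a curve. This curve is not a fiber of
$U\to T$. Base change to its normalization gives a ruled surface
$S$ with a section contracted by $S\to Z$. The image of $S$ is a
surface, so the section has negative self-intersection.

Every finite \'etale cover of $S$ comes from the base of the
ruling. Hence a splitting cover of $S$ is again a ruled surface
with a negative section. Some piece is nonconstant on its fibers,
which contradicts Proposition \ref{ruled}.
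\end{proof}

Recall that the \textit{pseudoindex} of a Fano manifold is the
least anticanonical degree of a rational curve on it. Fano
manifolds are simply connected, so the pieces of a family over a
Fano manifold are defined over the manifold itself.

\begin{corollary}\label{pseudoindex}
Let $X$ be a Fano manifold of pseudoindex at least two. Then every
piece of a family over $X$ has variation at most one. If the
pseudoindex is at least three, every family over $X$ is constant.
\end{corollary}

\begin{proof}
Let $v$ be a nonconstant piece. By the cone theorem, some extremal
ray of $X$ is not contracted by $\mu_v$. Choose a rational curve of
minimal anticanonical degree $d$ in this ray. Its deformations form
an unsplit system $(U\to T,h)$ with $\dim T\ge d+\dim X-3$. By
Corollary \ref{point} we have $\dim U\le\dim X$. Hence $d=2$ and
$h$ is surjective. Now Corollary \ref{bundle} shows that $v$ has
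variation one.
\end{proof}

\begin{example}
A flag variety $G/P$ has pseudoindex at least two. If $G$ is simple
and $G/P\not\simeq\PP^1$, then $G/P$ does not map onto a curve.
Therefore every family over it is constant.
\end{example}

\section{The pieces over the discriminant have variation at most
one}

Throughout this section $X$ is a Fano manifold of dimension at
least two, equipped with a finite generically smooth family. We fix
a component $\Delta$ of the discriminant, with its branch $D$ and
splitting cover $Z\to D^\nu$. The pullback $H$ of $-K_X$ to $Z$ is
an ample line bundle.

We first find rational curves of degree one in the fibers of an
arbitrary fibration of $Z$.

\begin{proposition}\label{lines}
Let $\varphi:Z\to Y$ be a morphism to a projective variety with
$\dim\varphi(Z)<\dim Z$. Then there is an unsplit system
$(U\to T,h)$ with $h$ surjective, whose curves $C$ are contracted
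by $\varphi$ and satisfy
$$
H\cdot C=1,\qquad N_D\cdot C=-1.
$$
\end{proposition}

The proof uses two results on rational curves.

\begin{itemize}
\item[(C)] Let $F$ be a normal projective variety, and let
$B\subset F$ be an irreducible curve in the smooth locus with
$K_F\cdot B<0$. Then every point of $B$ lies on a rational curve in
$F$; see \cite{MM} and \cite[II.5]{K}.
\item[(D)] Let $W$ be a projective variety with local complete
intersection singularities, and let $u:\PP^1\to W$ be a morphism
whose image meets the smooth locus. Then
$\dim_{[u]}\Hom(\PP^1,W)\ge-\deg u^*K_W+\dim W$
\cite[Theorem II.1.3]{K}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{lines}]
Let $F$ be a general fiber of the Stein factorization of $\varphi$.
It is normal, it meets the singular locus of $Z$ in codimension at
least two, and $K_F=K_Z|_F$ away from that locus. Since
$Z\to D^\nu$ is \'etale, formulas \eqref{adjunction} and
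\eqref{normal formula} give, on the smooth locus of $Z$,
$$
-K_Z=H+\frac1{a_e}(\Psi_e+R_e)+Q.
$$
Here $e$ is any distinguished node, and the effective divisor $Q$
is the pullback of the conductor of $D^\nu\to D$. A general
complete intersection curve $B\subset F$ lies in the smooth loci of
$F$ and $Z$, and is contained neither in $R_e$ nor in $Q$. Thus
$K_F\cdot B<0$, and $F$ is uniruled by (C). It follows that a
general point of $Z$ lies on a rational curve contracted by
$\varphi$.

Fix a general point $z\in Z$. All pieces are smooth at $z$, and the
image $\bar z$ of $z$ is a smooth point of $D$ lying on none of the
divisors $R_e$. Among the rational curves through $z$ contracted by
$\varphi$, choose one of minimal $H$-degree $d$. Denote it by $C$,
and let $u:\PP^1\to Z$ be its normalization, with $u(0)=z$.

By minimality, the $\varphi$-contracted rational curves of degree
$d$ through $z$ cannot degenerate to reducible or nonreduced
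cycles. They therefore form finitely many unsplit systems. Since
the family is finite, Corollary \ref{point} shows that there are
only finitely many such curves. Consequently the space
$$
A=\{u':\PP^1\to Z\ |\ u'(0)=z,\ \deg u'^*H=d,\
\varphi\circ u'\text{ is constant}\}
$$
has dimension at most two. Here we use that each $u'\in A$ is
birational onto its image, again by minimality.

Let $\bar u:\PP^1\to D$ be the composite of $u$ with $Z\to D$. By
(D) and \eqref{adjunction}, the space of morphisms $\PP^1\to D$
sending $0$ to $\bar z$ has an irreducible component through
$[\bar u]$ of dimension at least $H\cdot C-N_D\cdot C$. Let $A'$ be
the normalization of this component. The universal morphism
$\PP^1\times A'\to D$ lifts to $D^\nu$, because its source is
normal and its image meets the smooth locus of $D$. The pullback of
the \'etale cover $Z\to D^\nu$ to $\PP^1\times A'$ comes from $A'$
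and is trivial over $\{0\}\times A'$. Hence it is trivial, and we
obtain a lift $\PP^1\times A'\to Z$ which sends $\{0\}\times A'$ to
$z$ and has $u$ as one of its members. All its members are
numerically equivalent to $u$. So we have a morphism $A'\to A$ with
finite fibers, and therefore
\begin{equation}\label{two}
H\cdot C-N_D\cdot C\le2.
\end{equation}

Some piece $v$ is nonconstant on $C$. The general fiber of the
family over $Z$ is connected and singular, so at least one
distinguished node $e$ lies on $v$. As $v$ is smooth at $z$, Lemma
\ref{psi} gives $\Psi_e\cdot C>0$. Moreover $R_e\cdot C\ge0$, and
hence $-N_D\cdot C>0$ by \eqref{normal formula}. The two integers
$H\cdot C$ and $-N_D\cdot C$ are positive, so by \eqref{two} they
are both equal to one.

Finally, all rational curves of $H$-degree one on $Z$ form finitely
many unsplit systems. The degree of $N_D$ and the property of being
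contracted by $\varphi$ are the same for all curves of a system.
Since $z$ was general, one of the systems with the required
properties covers $Z$.
\end{proof}

We can now describe the family over $\Delta$.

\begin{theorem}\label{pieces}
Every piece over $\Delta$ has variation at most one.
\end{theorem}

\begin{proof}
By Corollary \ref{bundle}, a piece which is nonconstant on the
curves of a system given by Proposition \ref{lines} has variation
one.

Let $\varphi$ be the product of the moduli maps of all pieces of
variation one; it is the constant map if there are none. If
$\dim\varphi(Z)<\dim Z$, we apply Proposition \ref{lines} to
$\varphi$. Some piece is nonconstant on the resulting curves. It
has variation one, which is impossible since these curves are
contracted by $\varphi$.

Thus $\varphi$ is generically finite. Setting $m=\dim Z$, we can
choose pieces $v_1,\dots,v_m$ of variation one such that
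$$
(\mu_{v_1},\dots,\mu_{v_m}):\ Z\longrightarrow
\mu_{v_1}(Z)\times\dots\times\mu_{v_m}(Z)
$$
is surjective and generically finite. For each $i$, apply
Proposition \ref{lines} to the morphism $(\mu_{v_j})_{j\ne i}$. We
obtain $m$ unsplit systems covering $Z$. The displayed morphism is
\'etale at a general point, so the curves of these systems through
a general point have linearly independent tangent directions. If a
piece $w$ does not have variation one, then $\mu_w$ is constant on
all these curves. Its differential vanishes at a general point, and
$w$ is constant.
\end{proof}

\section{Families over Fano manifolds of Picard number one are
constant}

It remains to compare the pieces over different components of the
discriminant at the points where these components meet.

\begin{theorem}\label{main thm}
Let $X$ be a Fano manifold carrying a finite generically smooth
family of stable pointed curves. Then $\dim X\le2$.
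\end{theorem}

\begin{proof}
Assume that $\dim X\ge3$. There is a rational curve through a
general point of $X$, so the discriminant is nonempty by (B).

Consider the pairs $(\Delta,e)$, where $\Delta$ is a component of
the discriminant and $e$ is a distinguished node lying on a
nonconstant piece over $\Delta$. Such pairs exist because the
family is finite. Choose one for which the integer $a=a_e$ from
\eqref{local} is minimal. Let $D$ and $Z$ be the corresponding
branch and splitting cover, and let $v$ be a nonconstant piece on
which $e$ lies.

By Theorem \ref{pieces} we have $\dim\mu_v(Z)=1<\dim Z$. Apply
Proposition \ref{lines} to $\varphi=\mu_v$, and let $C\simeq\PP^1$
be a general fiber of the resulting bundle $U\to T$. The piece $v$
is constant and smooth along $C$. Some other piece $v'$ is
nonconstant on $C$, and it is smooth at a general point of $C$. By
(B), it is singular at three or more points of $C$. The image of
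$C$ is not contained in $R_e$. We claim that
\begin{equation}\label{claim}
\operatorname{mult}_p(R_e|_C)\ge a
\quad\text{at every point $p\in C$ where $v'$ is singular.}
\end{equation}
This will finish the proof, since $N_D\cdot C=-1$ and Proposition
\ref{normal} then give the contradiction
$$
a=-aN_D\cdot C=\Psi_e\cdot C+R_e\cdot C\ge3a.
$$

Let us prove \eqref{claim}. As $C$ is general, $p$ is a general
point of an irreducible component $G$ of the locus in $U$ where
$v'$ is singular, and $G$ dominates $T$. The map $\mu_v$ is
constant on the fibers of $U\to T$ and nonconstant on $U$, so it is
nonconstant on $G$. We can therefore choose a germ of a holomorphic
arc
$$
\gamma:(\mathbb{C},0)\longrightarrow(G,p)
$$
along which $\mu_v$ is nonconstant and the whole family has
constant topological type.

Let $x\in X$ be the image of $p$. Let $f$ be the equation in
$(X,x)$ of the germ of $D$ at the image of $p$. A node of the fiber
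of $v'$ at $p$ gives a node $\varepsilon$ of $\CC_x$ which is not
distinguished. It persists along $\gamma$. Hence the image of
$\gamma$ in $X$ lies in an irreducible component $\{f_1=0\}$ of the
germ $\{t_\varepsilon=0\}$, where $f_1$ is an irreducible germ of a
function. By $(*)$, the germ $f_1$ is coprime to $f$.

The germ $\{f_1=0\}$ is a local component of some component
$\Delta'$ of the discriminant, possibly equal to $\Delta$. Let $Z'$
be the splitting cover attached to $\Delta'$. It is finite and
surjective over the normalization of $\Delta'$. So there is a point
$z'\in Z'$ over $x$ such that the germ $(Z',z')$ maps onto
$\{f_1=0\}$. After a ramified change of parameter, the image of
$\gamma$ in $X$ lifts to an arc $\gamma'$ in $(Z',z')$.

The fiber of $v$ at $p$ is the normalization of an irreducible
component $E$ of $\CC_x$, and the node $e$ lies on $E$. On the
other hand, $\CC_x$ is glued from the fibers at $z'$ of the pieces
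over $\Delta'$. Let $w$ be the piece which contains the component
$E$. The topological type is constant along the arc. Hence the
fibers of $v$ along $\gamma$ are normalized components of the
fibers of $w$ along $\gamma'$, with their special points marked.
Since $\mu_v\circ\gamma$ is nonconstant, so is $\mu_w\circ\gamma'$.

By Theorem \ref{pieces}, $\mu_w(Z')$ is an irreducible curve. It
meets the locus of smooth curves, so only finitely many of its
points correspond to singular curves. Thus $w$ is smooth at a
general point of $\gamma'$. By constancy of the topological type,
$w$ is smooth at $z'$ as well. This means that every node of
$\CC_x$ lying on $E$ is distinguished for $Z'$ at $z'$.

In particular, $e$ defines a distinguished node $e'$ over $\Delta'$
which lies on the nonconstant piece $w$. By the minimality of $a$,
we have $a_{e'}\ge a$. The integer $a_{e'}$ is the order of $t_e$
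along $\{f_1=0\}$, so $f_1^a$ divides $t_e=f^ar_e$. As $f_1$ is
coprime to $f$, it follows that $f_1^a$ divides $r_e$. Since
$f_1(x)=0$, this proves \eqref{claim}.
\end{proof}

The result announced in the introduction follows.

\begin{corollary}\label{main cor}
Let $X$ be a Fano manifold of Picard number one with $\dim X\ge2$.
Then every family of stable pointed curves over $X$ is isomorphic
to a product. Equivalently, every morphism $X\to\Mst_{g,n}$ factors
through $\operatorname{Spec}\mathbb{C}$.
\end{corollary}

\begin{proof}
Suppose that the family has a nonconstant piece. This piece is a
generically smooth family over $X$. It is finite, since the Picard
number of $X$ is one. By Theorem \ref{main thm} we have $\dim X=2$,
so $X\simeq\PP^2$. This contradicts Corollary \ref{pseudoindex}.

Hence the family is constant. As $X$ is reduced, the family is a
twist of a product by a torsor under the finite automorphism group
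of a fiber. The torsor is trivial because $X$ is simply connected.
\end{proof}

Since nodal curves can be stabilized in families, Corollary
\ref{main cor} has the following concrete form. Consider a flat
projective family of connected curves over such a manifold $X$,
whose general fibers are smooth of genus at least two and are not
all isomorphic. Then some fiber is nonreduced or has a singularity
other than a node.

\section{Appendix}

In this appendix we test the hypotheses of Theorem \ref{main thm}
and Corollary \ref{main cor} on examples.

First, the bound in Theorem \ref{main thm} is attained. The stack
$\Mst_{0,5}$ is the del Pezzo surface of degree five, and its
universal family is finite and generically smooth. Similarly, the
universal family over $\Mst_{0,4}\simeq\PP^1$ shows that the
condition $\dim X\ge2$ in Corollary \ref{main cor} is necessary.

Next, ampleness of $-K_X$ cannot be weakened to the condition that
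$-K_X$ be nef and big. Let $X=\Mst_{0,6}$, and let $B_j$ be the sum
of the boundary divisors which separate $j$ marked points from the
others. Then
$$
-K_X=\tfrac25B_2+\tfrac15B_3.
$$
This class is big because the boundary supports an ample divisor.
It has degree $1$ or $0$ on each one-dimensional boundary stratum,
and these strata generate the cone of curves \cite{KM}. So $X$ is a
weak Fano threefold with a finite generically smooth family.
Theorem \ref{pieces} fails here too, since the components of $B_2$
carry pieces of variation two.

Generic smoothness is also needed in Theorem \ref{main thm}. Gluing
$m$ four-pointed rational curves in a chain gives a finite morphism
$$
(\PP^1)^m=(\Mst_{0,4})^m\longrightarrow\Mst_{0,2m+2}
$$
for every $m$. For $m\ge2$ its image lies in the boundary.

Finally, the stack cannot be replaced by its coarse moduli space in
Corollary \ref{main cor}. The gluing map
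$\Mc_{1,1}\times\Mc_{1,1}\to\Mc_2$ is invariant under the exchange
of the factors. Since $\Mc_{1,1}\simeq\PP^1$, it induces a finite
morphism
$$
\PP^2=\operatorname{Sym}^2\PP^1\longrightarrow\Mc_2.
$$
By Corollary \ref{main cor}, this morphism does not come from a
family of stable curves over $\PP^2$.

\end{document}
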